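# Mukai lattices of abelian varieties and equivalences of their derived categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the derived category of a complex abelian variety $A$ is determined by the Hodge structure on its total integral cohomology. For every $A$, this Hodge structure determines a power of $A\times\hat A$ up to an isogeny whose exponent is bounded in terms of $\dim A$ alone. For a large class of abelian varieties in every dimension, it determines the derived category exactly.

## Introduction

The topological K-theory of a smooth complex projective variety, taken modulo torsion, is a lattice. Its complexification is graded by assigning the weight $p-q$ to $H^{p,q}$. We call it the *Mukai lattice*. It depends only on the derived category of coherent sheaves, and it is additive in semiorthogonal decompositions. The derived Torelli problem asks how much of the category can be recovered from it.

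For K3 surfaces and abelian surfaces, the Mukai lattice with its bilinear form determines the category ([13], [4]). For abelian varieties of arbitrary dimension $g$, Orlov [14] and Polishchuk [17] classified the derived categories by another invariant. This is the lattice $L_A=H_1(A\times\hat A,\mathbb Z)$ of rank $4g$, with its Hodge structure and its hyperbolic form. It comes from the group of autoequivalences and is not additive.

The Mukai lattice $M_A=H^*(A,\mathbb Z)$ is the spinor module of $L_A$ [8]. But an isomorphism $M_A\cong M_B$ need respect neither the spinor structure nor the cohomological degree. In this paper we study whether $M_A$ nevertheless determines $L_A$. We know of no earlier treatment of this question for $g\ge3$.

We use three terms.

- $A$ and $B$ are *stably equivalent* if $D^b(A^n)\simeq D^b(B^n)$ for some $n\ge1$.
- $A$ is *of real type* if all its simple factors have Albert type I or II.
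- $A$ is *of symplectic type* if it is of real type and the Hodge classes on all its powers are generated by divisors.

Our first result holds for every abelian variety $A$, with no assumption on its endomorphisms, its Hodge group or the degrees of its polarizations (Theorem 4.1). There are constants $c$ and $d$, depending only on $g$, with the following properties. If $M_A\cong M_B$, then for some $n$ there is an isogeny $(B\times\hat B)^n\to(A\times\hat A)^n$ whose kernel is killed by $c$. The varieties $B$ with $M_B\cong M_A$ fall into at most $d$ stable equivalence classes. If $A$ is of real type, they have at most $d$ different derived categories.

Our second result is an exact criterion (Theorem 4.2). Let $A$ be of symplectic type, and suppose that it is a product of abelian varieties whose endomorphism rings are commutative or are maximal orders. Then, for every abelian variety $B$,
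$$
D^b(A)\simeq D^b(B)\quad\Longleftrightarrow\quad M_A\cong M_B .
$$
This covers, for example, a very general abelian variety of any polarization type. The bilinear form is not needed. Consequently such a category $D^b(A)$ is determined by the other components of a semiorthogonal decomposition (Corollary 4.3).

These results fall short of a Torelli theorem for all abelian varieties. The constant $c$ is not effective, and we do not know whether one can take $c=1$. We also do not know whether the bilinear form makes the passage to powers unnecessary outside the real type. Without the form, the passage to powers is necessary (Example 4.5).

In §1 we reduce the problem to one prime at a time. The Krull–Schmidt arguments used here are close to those of Efimov [6] on L-equivalence.

In §2 we prove that a lattice $N$ in a representation of a connected reductive group is determined by its exterior algebra, up to dualizing summands and up to a bounded error. The proof uses the quotient of a tensor category by negligible morphisms, a method taken from Benson–Carlson [2] and André–Kahn [1] (see also [7]). Applied to lattices, this quotient is the category of representations of a new reductive group, and that group is again connected.

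In §3 we remove the error at suitable primes, mainly by examining the two highest weights of the Mukai lattice. In §4 we assemble the results and give examples.

## §1. Hodge lattices and their completions

All varieties are defined over $\mathbb C$, and all equivalences are exact and $\mathbb C$-linear.

**Definition 1.1.** A *Hodge lattice* is a free abelian group $X$ of finite rank with a representation of the circle $S^1$ on $X\otimes\mathbb R$. Morphisms are the equivariant homomorphisms. Two Hodge lattices $X$, $Y$ are *locally isomorphic* if, for every prime $p$, the group $\operatorname{Hom}(X,Y)\otimes\mathbb Z_p$ contains an isomorphism from $X_p=X\otimes\mathbb Z_p$ to $Y_p$.

Let $A$ be an abelian variety of dimension $g$, and let the circle act on $H^{p,q}(A)$ with weight $p-q$. We obtain Hodge lattices
$$
N_A=H^1(A,\mathbb Z),\qquad L_A=N_A\oplus N_A^\vee,\qquad M_A=\textstyle\bigwedge^*N_A .
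$$
The Chern character identifies the topological K-theory of $A$ with $M_A$. An equivalence $D^b(A)\simeq D^b(B)$ induces an isomorphism $M_A\cong M_B$ that preserves the Mukai pairing ([9], Chapters 5 and 9).

Hodge lattices with weights $\pm1$ are the same thing as complex tori, and $L_A$ corresponds to $A\times\hat A$. It carries the unimodular form
$$
Q\bigl((v,\xi),(w,\eta)\bigr)=\xi(w)+\eta(v).
$$

**Theorem 1.2** ([17]; [14], Theorem 4.13 and Proposition 2.21). *The categories $D^b(A)$ and $D^b(B)$ are equivalent if and only if there is an isomorphism of Hodge lattices $L_A\to L_B$ that preserves $Q$.*

Let $\mathcal O$ be a domain with fraction field $K$, and let $G$ be an abstract group or an algebraic group over $K$. A *$G$-lattice over $\mathcal O$* is a free $\mathcal O$-module $X$ of finite rank with a representation of $G$ on $X\otimes K$. The group is not required to preserve $X$. Morphisms are the $\mathcal O$-linear maps that become equivariant over $K$.

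Recall that the Hodge group of an abelian variety is the smallest algebraic subgroup of $\mathrm{GL}(H^1)$ over $\mathbb Q$ whose real points contain the circle. It is connected and reductive. If $G$ is the Hodge group of $A\times B$, then the completions of the lattices above are $G$-lattices over $\mathbb Z_p$, with morphism groups $\operatorname{Hom}(X,Y)\otimes\mathbb Z_p$.

Endomorphism rings of $G$-lattices over $\mathbb Z_p$ are finite $\mathbb Z_p$-algebras, so the Krull–Schmidt theorem holds for these lattices. We write $\overline{\mathbb Z}_p$ for the valuation ring of $\overline{\mathbb Q}_p$.

**Lemma 1.3.** *Let $G$ be an algebraic group over $\mathbb Q_p$. Two $G$-lattices $X$, $Y$ over $\mathbb Z_p$ that become isomorphic over $\overline{\mathbb Z}_p$ are isomorphic.*

*Proof.* The isomorphism is defined over the integers of an extension of some finite degree $e$. Restriction of scalars gives $X^e\cong Y^e$. Now apply the Krull–Schmidt theorem. ∎

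**Lemma 1.4.** *Let $V$, $V'$ be representations of a connected reductive group over an algebraically closed field of characteristic $0$. If $\bigwedge^*V\cong\bigwedge^*V'$ as ungraded representations, then $V\oplus V^\vee\cong V'\oplus V'^\vee$.*

*Proof.* The dimensions of $V$ and $V'$ are equal. Let $x_1,\dots,x_r$ and $y_1,\dots,y_r$ be their weights on a maximal torus. Then
$$
\prod(1+x_i)=u\prod(1+y_j)\tag{1.1}
$$
with $u=1$. We show by induction on $r$ that (1.1), with $u$ any character, forces $y_i=x_i^{\pm1}$ after renumbering. This proves the lemma.

If all the weights are trivial, there is nothing to prove. Otherwise write each nontrivial weight as a positive power of a primitive character, and choose one with the largest exponent. By symmetry we may assume that it is $x_1=z^m$.

Let $\zeta$ be a primitive root of unity of order $2m$. The left side of (1.1) vanishes on $\{z=\zeta\}$, which is a coset of the subtorus $\operatorname{Ker}z$ and is therefore irreducible. Hence some $y_j$ is identically $-1$ on it. This means that $y_j=z^l$ with $l\equiv m\pmod{2m}$. Since $|l|\le m$, we get $y_j=x_1^{\pm1}$. The factors $1+x_1$ and $1+y_j$ differ by a character and can be cancelled. ∎

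**Corollary 1.5.** *If $M_A$ and $M_B$ are locally isomorphic, then $A$ and $B$ are isogenous.*

*Proof.* Apply Lemma 1.4 to the Hodge group of $A\times B$ over $\overline{\mathbb Q}_p$. Polarizations make $H^1(A,\mathbb Q)$ and $H^1(B,\mathbb Q)$ self-dual. So these representations are isomorphic over $\overline{\mathbb Q}_p$, and hence over $\mathbb Q$. ∎

To pass from local to global statements we use a theorem of Jacobinski.

**Theorem 1.6** [10]. *Let $R$ be an order in a semisimple $\mathbb Q$-algebra, and let $X$, $Y$ be $R$-lattices with $X_p\cong Y_p$ for all $p$. Then $X^n\cong Y^n$ for some $n\ge1$.*

This applies to locally isomorphic Hodge lattices $X$, $Y$ in representations of a Hodge group $G$. Indeed, $G(\mathbb Q)$ is Zariski dense in $G$, so it spans a semisimple subalgebra of $\operatorname{End}_{\mathbb Q}((X\oplus Y)\otimes\mathbb Q)$. Let $R$ be the order of those elements that preserve $X$ and $Y$. Then $R$-linear maps between powers of $X$ and $Y$ are exactly the morphisms of Hodge lattices.

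**Proposition 1.7.** *Abelian varieties $A$, $B$ are stably equivalent if and only if $L_A$ and $L_B$ are locally isomorphic. If $A$ is of real type, these conditions imply that $D^b(A)\simeq D^b(B)$.*

*Proof.* If $D^b(A^n)\simeq D^b(B^n)$, then $L_A^n\cong L_B^n$ by Theorem 1.2. The Krull–Schmidt theorem gives the local isomorphisms.

Conversely, let $L_A$ and $L_B$ be locally isomorphic. Theorem 1.6 gives $(A\times\hat A)^n\cong(B\times\hat B)^n$ for some $n$. Applying Mukai's transform [11] to half of the factors, we obtain
$$
D^b(A^{2n})\simeq D^b(A^n\times\hat A^n)\simeq D^b(B^n\times\hat B^n)\simeq D^b(B^{2n}).
$$

For the last assertion, we first check that the local isomorphisms can be chosen to preserve $Q$. Decompose $N_{A,p}$ and $N_{B,p}$ into indecomposable summands. Since $L_{A,p}\cong L_{B,p}$, the two lists of summands agree up to replacing some members by their duals. Thus $N_{A,p}\cong X\oplus Y$ and $N_{B,p}\cong X\oplus Y^\vee$. Interchanging $Y$ and $Y^\vee$ gives an isometry $L_{A,p}\to L_{B,p}$.

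The varieties $A$ and $B$ are isogenous. An isogeny identifies $L_A\otimes\mathbb Q$ with $L_B\otimes\mathbb Q$ compatibly with $Q$. Let $U$ be the algebraic group of isometries of this space that commute with the Hodge group. We have found elements $u_p\in U(\mathbb Q_p)$ with $u_pL_{A,p}=L_{B,p}$, and we may take $u_p=1$ for almost all $p$.

A polarization identifies $\operatorname{End}^0(A\times\hat A)$ with the algebra of $2\times2$ matrices over $\operatorname{End}^0(A)$. By [14], §2, adjunction with respect to $Q$ is
$$
\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\longmapsto
\begin{pmatrix}\delta^\dagger&-\beta^\dagger\\ -\gamma^\dagger&\alpha^\dagger\end{pmatrix},
$$
where $\dagger$ is the Rosati involution. For $A$ of real type, $\operatorname{End}(A)\otimes\mathbb R$ is a product of real matrix algebras, and $\dagger$ is transposition in suitable bases. Hence $U_{\mathbb R}$ is a product of split symplectic groups.

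By strong approximation ([16], Theorem 7.12), there is $u\in U(\mathbb Q)$ with $uL_A=L_B$. Theorem 1.2 completes the proof. ∎

## §2. Recovering a lattice from its exterior algebra

We first extend Lemma 1.4 to lattices over a ring of residue characteristic $0$. The statement over $\mathbb Z_p$ will follow by compactness.

**Proposition 2.1.** *Let $\mathcal O$ be a valuation ring that contains $\mathbb Q$ and has algebraically closed fraction field $K$. Let $\Gamma$ be a group that is generated by $n$th powers for every $n\ge1$. If $N$, $N'$ are $\Gamma$-lattices over $\mathcal O$ with $\bigwedge^*N\cong\bigwedge^*N'$, then*
$$
N\oplus N^\vee\cong N'\oplus N'^\vee .
$$

*Proof.* Let $\mathfrak m$ be the maximal ideal of $\mathcal O$. The field $k=\mathcal O/\mathfrak m$ is algebraically closed of characteristic $0$. The $\Gamma$-lattices form a rigid symmetric tensor category $\mathcal C$. Idempotents split in it, and every object is a finite sum of indecomposable ones.

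*Step 1.* Call a morphism $f\colon X\to Y$ *negligible* if $\operatorname{tr}(hf)\in\mathfrak m$ for all morphisms $h\colon Y\to X$. Negligible morphisms form an ideal. It is a tensor ideal, because
$$
\operatorname{tr}\bigl(h\circ(f\otimes 1_Z)\bigr)=\operatorname{tr}\bigl(\operatorname{tr}_Z(h)\circ f\bigr)
$$
and the partial trace $\operatorname{tr}_Z(h)$ is again a morphism of $\mathcal C$. Let $\overline{\mathcal C}$ be the quotient. It is a $k$-linear rigid symmetric tensor category.

*Step 2.* Let $X$ be indecomposable and let $f\in\operatorname{End}X$. The eigenvalues of $f$ lie in $\mathcal O$. Grouping them by their residues, we write the characteristic polynomial as a product of pairwise comaximal factors in $\mathcal O[t]$. This factorization decomposes $X$ in $\mathcal C$. Hence all the eigenvalues have the same residue.

It follows that a morphism $f\colon X\to Y$ between indecomposable lattices is either negligible or an isomorphism. Indeed, if $\operatorname{tr}(hf)\notin\mathfrak m$, then all eigenvalues of $hf$ are units. So $hf$ is invertible, and $f$ identifies $X$ with a summand of $Y$, which must be $Y$. On the other hand, an isomorphism is not negligible, since $\operatorname{rk}X\ne0$ in $k$.

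In particular, every endomorphism of an indecomposable lattice is a scalar modulo negligible ones. Therefore $\overline{\mathcal C}$ is semisimple abelian, and its simple objects correspond bijectively to the isomorphism classes of indecomposable lattices. Thus *two lattices are isomorphic in $\overline{\mathcal C}$ if and only if they are isomorphic in $\mathcal C$.*

*Step 3.* The dimension of an object of $\overline{\mathcal C}$ is its rank, a nonnegative integer. By Deligne's theorem ([5], Theorem 7.1), a tensor category in characteristic $0$ with this property is Tannakian. Since $k$ is algebraically closed, the tensor subcategory generated by $N$ and $N'$ is the category of representations of a linear algebraic group $\mathbf G$ over $k$. This category is semisimple, so the identity component of $\mathbf G$ is reductive.

*Step 4.* We show that $\mathbf G$ is connected. Let $m$ be the order of $\pi_0(\mathbf G)$, and let $R$ be a lattice that corresponds to the regular representation of $\pi_0(\mathbf G)$. It has rank $m$, and Step 2 gives
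$$
R\otimes R\cong R^m\quad\text{in }\mathcal C .
$$

Take $\gamma\in\Gamma$. This isomorphism shows that the set of eigenvalues of $\gamma$ on $R\otimes K$ is closed under multiplication. So it is a group of order at most $m$. If the largest Jordan block of $\gamma$ has size $s$, then the largest block on the tensor square has size $2s-1$. Hence $s=1$, and $\gamma^{m!}$ acts trivially.

By the hypothesis on $\Gamma$, the whole group acts trivially on $R\otimes K$. Then $R$ is a sum of unit objects. So the regular representation of $\pi_0(\mathbf G)$ is trivial, and $m=1$.

*Step 5.* Exterior powers are the images of antisymmetrizers, so they are preserved by the functor $\mathcal C\to\overline{\mathcal C}$. Lemma 1.4 for $\mathbf G$ gives $N\oplus N^\vee\cong N'\oplus N'^\vee$ in $\overline{\mathcal C}$. By Step 2, the same holds in $\mathcal C$. ∎

We shall need a quantitative version of Lemma 1.3.

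**Lemma 2.2.** *Let $G$ be an algebraic group over $\mathbb Q_p$, and let $X$, $Y$ be $G$-lattices of rank $n$ over $\mathbb Z_p$. Suppose that over $\overline{\mathbb Z}_p$ there is a morphism $X\to Y$ whose determinant divides a positive integer $b$. Then over $\mathbb Z_p$ there is a morphism whose determinant divides $n!\,b$.*

*Proof.* The formation of $\operatorname{Hom}(X,Y)$ commutes with extension of scalars to $\overline{\mathbb Z}_p$. In a basis of this module, the determinant is a polynomial $P\in\mathbb Z_p[t_1,\dots,t_s]$ of degree $n$. Let $p^a$ generate the ideal spanned by its values on $\mathbb Z^s$.

Newton's interpolation formula writes $P$ as a combination of the products $\prod\binom{t_j}{k_j}$ with $\sum k_j\le n$, with coefficients in $p^a\mathbb Z_p$. Since $\prod k_j!$ divides $n!$, all coefficients of $n!\,P$ are divisible by $p^a$. Evaluating at the given morphism, we see that $p^a$ divides $n!\,b$. ∎

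**Theorem 2.3.** *For every $r$ there is a positive integer $c_r$ with the following property. Let $p$ be a prime, let $G$ be a connected reductive group over $\mathbb Q_p$, and let $N$, $N'$ be $G$-lattices of rank $r$ over $\mathbb Z_p$ with $\bigwedge^*N\cong\bigwedge^*N'$. Then there is a morphism*
$$
N'\oplus N'^\vee\longrightarrow N\oplus N^\vee
$$
*whose cokernel is killed by $c_r$. In particular, it is an isomorphism if $p\nmid c_r$.*

*Proof.* Suppose the contrary. For every $i$, choose data $(p_i,G_i,N_i,N_i')$ for which the assertion fails with the constant $i!$. The primes $p_i$ need not be distinct.

Fix a nonprincipal ultrafilter. Let $K$, $\mathcal O_0$, $\Gamma$ be the ultraproducts of the $\overline{\mathbb Q}_{p_i}$, the $\overline{\mathbb Z}_{p_i}$ and the $G_i(\overline{\mathbb Q}_{p_i})$ respectively. The field $K$ is algebraically closed, and $\mathcal O_0$ is a valuation ring of $K$. Hence so is the larger ring $\mathcal O=\mathcal O_0\otimes\mathbb Q$.

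The semisimple elements of $G_i$ contain a dense open set, so every element of $G_i(\overline{\mathbb Q}_{p_i})$ is a product of two of them. A semisimple element lies in a torus and is an $n$th power for every $n$. Consequently every element of $\Gamma$ is a product of two $n$th powers.

Take the ultraproducts of the $N_i\otimes\overline{\mathbb Z}_{p_i}$ and of the $N_i'\otimes\overline{\mathbb Z}_{p_i}$, and tensor them with $\mathbb Q$. We obtain $\Gamma$-lattices $N$, $N'$ over $\mathcal O$ with isomorphic exterior algebras. Proposition 2.1 gives an isomorphism $f\colon N'\oplus N'^\vee\to N\oplus N^\vee$.

Choose a positive integer $e$ such that $ef$ and $ef^{-1}$ have entries in $\mathcal O_0$. Represent them by sequences of integral matrices $f_i$ and $h_i$. For almost all $i$ in the sense of the ultrafilter, we have $h_if_i=e^2$. Also $f_i$ is $G_i$-equivariant for almost all $i$: otherwise a sequence of elements not commuting with the $f_i$ would define an element of $\Gamma$ not commuting with $f$.

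For these $i$, the determinant of $f_i$ divides $e^{4r}$. Lemma 2.2 gives a morphism over $\mathbb Z_{p_i}$ whose cokernel is killed by $(2r)!\,e^{4r}$. This number divides $i!$ for large $i$, which is a contradiction. ∎

## §3. Primes at which nothing is lost

In this section $M_A$ and $M_B$ are locally isomorphic, and $G$ is the Hodge group of $A$. By Corollary 1.5 we may regard $N_A$ and $N_B$ as lattices in the same representation of $G$. We give two conditions on $A$ and $p$ under which $L_{A,p}\cong L_{B,p}$. Neither places any restriction on $B$.

**Proposition 3.1.** *Suppose that the closure $\mathcal G$ of $G$ in $\mathrm{GL}(N_{A,p})$ is a reductive group scheme over $\mathbb Z_p$. Then $N_{A,p}\cong N_{B,p}$.*

*Proof.* The lattice $N_{B,p}$ is a direct summand of $M_{B,p}\cong\bigwedge^*N_{A,p}$, so it is also a $\mathcal G$-module. By Lemma 1.3 we may extend the scalars and assume that $\mathcal G$ is split. Both lattices are then the sums of their weight sublattices for a split maximal torus of $\mathcal G$.

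The irreducible constituents of $H^1(A)$ are minuscule ([15], §4), that is, the weights of each form one orbit of the Weyl group. Hence the weight space of a dominant weight consists of highest weight vectors. Any collection of automorphisms of the dominant weight spaces therefore extends to a $G$-automorphism $f$ of $H^1(A)$.

Choose $f$ so that it identifies the dominant weight sublattices of the two lattices. It commutes with integral representatives of the Weyl group, which preserve both lattices. So it identifies all the weight sublattices. ∎

Now let $A$ be of symplectic type. By [12], its Hodge group is the full centralizer of $\operatorname{End}(A)$ in the symplectic group of a polarization. Thus
$$
G_{\mathbb C}=\prod_i\mathrm{Sp}(V_i),\qquad H^1(A,\mathbb C)=\bigoplus_iV_i^{m_i}.\tag{3.1}
$$

**Definition 3.2.** Let $A$ be of symplectic type. A prime $p$ is *good* for $A$ if $N_A\otimes\overline{\mathbb Z}_p$ is a direct sum of $G$-lattices whose underlying representations are multiplicity free.

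The summands are otherwise arbitrary. In particular, a good prime may divide the degrees of all polarizations of $A$.

**Lemma 3.3.** *Let $A=A_1\times\dots\times A_s$ be of symplectic type. If every ring $\operatorname{End}(A_j)\otimes\mathbb Z_p$ is commutative or is a maximal order, then $p$ is good for $A$.*

*Proof.* It suffices to decompose each $N_{A_j}\otimes\overline{\mathbb Z}_p$. A representation with commutative endomorphism algebra is multiplicity free, which settles the first case.

In the second case the order is a product of matrix rings over rings $\Delta$. Each $\Delta$ is either the ring of integers $\mathcal O_F$ of a $p$-adic field $F$, or the maximal order of a quaternion division algebra over $F$. Using matrix idempotents, we reduce to a lattice with endomorphism ring $\Delta$. Only the quaternionic case remains.

Here $\Delta$ contains the ring of integers $\mathcal O_E$ of the unramified quadratic extension of $F$. The algebra $\mathcal O_E\otimes\overline{\mathbb Z}_p$ is étale of rank $2$ over $\mathcal O_F\otimes\overline{\mathbb Z}_p$, which is a product of strictly henselian local rings. So it splits. This gives an idempotent $e\in\Delta\otimes\overline{\mathbb Z}_p$ that has rank one in every factor of $\Delta\otimes\overline{\mathbb Q}_p=\prod\mathrm{Mat}_2(\overline{\mathbb Q}_p)$. The images of $e$ and $1-e$ are multiplicity free. ∎

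**Proposition 3.4.** *If $A$ is of symplectic type and $p$ is good for $A$, then $L_{A,p}\cong L_{B,p}$.*

*Proof.**Step 1. Notation.* By Lemma 1.3 we may work over $\mathcal O=\overline{\mathbb Z}_p$. Identify its fraction field with $\mathbb C$, and put
$$
V=H^1(A,\mathbb C),\qquad H=V\oplus V^\vee .
$$
Let $N,N'\subset V$ and $L,L'\subset H$ be the $\mathcal O$-lattices of $A$ and $B$. We are given a $G$-automorphism $\psi$ of $\bigwedge^*V$ with $\psi(\bigwedge^*N)=\bigwedge^*N'$.

Put $F=H^{1,0}(A)$ and $\widetilde F=F\oplus F^\perp\subset H$. The subspace $\widetilde F$ is the weight $1$ part of $H$, and it is isotropic for $Q$. By (3.1),
$$
H=\bigoplus_iV_i\otimes W_i,\qquad \widetilde F=\bigoplus_iF_i\otimes W_i,
$$
where the $W_i$ are multiplicity spaces and each $F_i\subset V_i$ is Lagrangian. An element $x=(v,\xi)\in H$ acts on $\bigwedge^*V$ by $x\cdot s=v\wedge s+\iota_\xi s$.

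*Step 2. An automorphism of $H$.* The weight $g$ part of $\bigwedge^*V$ is the line $\bigwedge^gF$. Let $\omega$ span it. The weight $g-1$ part is $H^{g-1,0}\oplus H^{g,1}$, and $x\mapsto x\cdot\omega$ identifies it with $H/\widetilde F$. The map $\psi$ preserves both parts. Hence $\psi(\omega)=a\omega$ for some $a\ne0$, and there is an automorphism $\bar\varphi$ of $H/\widetilde F$ such that
$$
\psi(x\cdot\omega)=\bar\varphi(x)\cdot\psi(\omega).
$$

The map $\bar\varphi$ commutes with the stabilizer of $F$ in $G$. This stabilizer acts on $H/\widetilde F$ through the whole group $\prod\mathrm{GL}(V_i/F_i)$. Therefore $\bar\varphi=\bigoplus1\otimes\varphi_i$ with $\varphi_i\in\mathrm{GL}(W_i)$. The same formula defines a $G$-automorphism $\varphi$ of $H$, and
$$
\det\varphi=(\det\bar\varphi)^2.\tag{3.2}
$$
By equivariance, for every $\gamma\in G(\mathbb C)$ we have
$$
\psi(x\cdot\eta)=\varphi(x)\cdot\psi(\eta)\qquad\text{for }x\in H,\ \ \eta\in\textstyle\bigwedge^g(\gamma F).\tag{3.3}
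$$
We shall prove that $\varphi(L)=L'$.

*Step 3. The inclusion $\varphi^{-1}(L')\subset L$.* Fix $\gamma$, and choose a basis $e_1,\dots,e_{2g}$ of $N$ whose first $g$ members span $\gamma F$. Put $\eta=e_1\wedge\dots\wedge e_g$. In this basis one sees that
$$
x\cdot\eta\in\textstyle\bigwedge^*N\quad\Longleftrightarrow\quad x\in L+\gamma\widetilde F .
$$
The vector $\psi(\eta)$ generates $\bigwedge^g(\gamma F)\cap\bigwedge^gN'$, so the same equivalence holds for $\psi(\eta)$, $N'$ and $L'$. Now (3.3) gives
$$
\varphi(L)+\gamma\widetilde F=L'+\gamma\widetilde F\qquad\text{for all }\gamma\in G(\mathbb C).\tag{3.4}
$$

Take $x\in\varphi^{-1}(L')$. The map $\varphi$ preserves each $\gamma\widetilde F$, so (3.4) shows that $x\in L+\gamma\widetilde F$ for all $\gamma$.

Since $p$ is good, $L$ is a direct sum of multiplicity free lattices. An element $y$ of one such summand has the form $\sum_iv_i\otimes w_i$, with a single term for each $i$. Every $v_i$ lies in a Lagrangian subspace of $V_i$, so there is a $\gamma$ with $y\in\gamma\widetilde F$. As $\gamma\widetilde F$ is isotropic, we obtain $Q(x,y)\in Q(L,y)\subset\mathcal O$. These elements $y$ span the unimodular lattice $L$. Hence $x\in L$.

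*Step 4. The index.* The lattices $L$ and $L'$ have the same determinant in $\det H$. By (3.2) and Step 3, it remains to show that $\det\bar\varphi$ is a unit.

Write $\det N'=b\det N$, and normalize $\omega$ so that it generates $\det(N\cap F)$. Then $a\omega$ generates $\det(N'\cap F)$. The image of $L$ in $H/\widetilde F$ is
$$
N/(N\cap F)\oplus(N\cap F)^\vee .
$$
Its determinant is $\det N\otimes\det(N\cap F)^{-2}$, and the same holds for $L'$. By (3.4) with $\gamma=1$, the number $\det\bar\varphi$ equals $b/a^2$ up to a unit.

The weight $g$ occurs only once in $\bigwedge^*V$. Therefore $\omega$ generates an irreducible submodule $P\subset\bigwedge^gV$ which is a whole isotypic component of $\bigwedge^*V$. The map $\psi$ acts on $P$ by the scalar $a$ and commutes with the equivariant projection $\pi$ onto $P$. All representations of $G_{\mathbb C}$ are self-dual. So $P$ is orthogonal to the other isotypic components of $\bigwedge^gV$ under the exterior product.

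Put $T=P\cap\bigwedge^gN$. The pairing $\bigwedge^gN\times\bigwedge^gN\to\det N$ is perfect and $T$ is saturated. Hence
$$
\pi\bigl(\textstyle\bigwedge^*N\bigr)=\{t\in P\mid t\wedge T\subset\det N\}.
$$
The same formula holds for $N'$, with $aT$ in place of $T$. It shows that $\pi(\bigwedge^*N')=(b/a)\,\pi(\bigwedge^*N)$. Applying $\psi$ instead, we get $\pi(\bigwedge^*N')=a\,\pi(\bigwedge^*N)$. Thus $b/a^2$ is a unit. ∎

## §4. Torelli theorems for Mukai lattices

Fix $g$. Let $c=c_{2g}$ be the constant of Theorem 2.3, and let $d$ be the number of subgroups of $(\mathbb Z/c\mathbb Z)^{4g}$.

**Theorem 4.1.** *Let $A$ be any complex abelian variety of dimension $g$. Consider the abelian varieties $B$ whose Mukai lattices are locally isomorphic to $M_A$.*

1) *For each such $B$ there are an integer $n\ge1$ and an isogeny $(B\times\hat B)^n\to(A\times\hat A)^n$ whose kernel is killed by $c$.*

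2) *These varieties form at most $d$ stable equivalence classes.*

3) *Suppose that every prime dividing $c$ satisfies the hypothesis of Proposition 3.1 or of Proposition 3.4. Then all these varieties are stably equivalent to $A$.*

*If $A$ is of real type, then 2) and 3) hold with derived equivalence in place of stable equivalence.*

*Proof.* By Corollary 1.5, $A$ and $B$ are isogenous. Apply Theorem 2.3 to the Hodge group of $A$. For every $p$ we get an embedding $L_{B,p}\to L_{A,p}$ whose image contains $cL_{A,p}$. These images are the completions of a lattice $L(B)$ with
$$
cL_A\subset L(B)\subset L_A .
$$
By construction, $L(B)$ is locally isomorphic to $L_B$.

Theorem 1.6 gives $L_B^n\cong L(B)^n\subset L_A^n$ for some $n$. This inclusion is an isogeny with kernel $(L_A/L(B))^n$, which proves 1).

There are at most $d$ possibilities for $L(B)$. If $L(B_1)=L(B_2)$, then $B_1$ and $B_2$ are stably equivalent by Proposition 1.7. This proves 2).

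In case 3), we have $L_{A,p}\cong L_{B,p}$ for $p\nmid c$ by Theorem 2.3, and for $p\mid c$ by §3. So Proposition 1.7 applies again. The same proposition gives the last assertion, since being of real type is invariant under isogeny. ∎

**Theorem 4.2.** *Let $A$ be of symplectic type. Suppose that $A$ is a product of abelian varieties, each of which has an endomorphism ring that is commutative or is a maximal order. Then the following conditions on an abelian variety $B$ are equivalent.*

(i) *$D^b(A)\simeq D^b(B)$.*

(ii) *There is an isomorphism of Hodge lattices $M_A\cong M_B$ that preserves the Mukai pairing.*

(iii) *The Hodge lattices $M_A$ and $M_B$ are isomorphic.*

(iv) *The Hodge lattices $M_A$ and $M_B$ are locally isomorphic.*

*Proof.* The implication (i)⇒(ii) was recalled in §1, and (ii)⇒(iii)⇒(iv) is clear. Assume (iv). Every prime is good for $A$ by Lemma 3.3. So $L_A$ and $L_B$ are locally isomorphic by Proposition 3.4, and Proposition 1.7 gives (i). ∎

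Since the Mukai lattice is additive, the theorem has the following consequence.

**Corollary 4.3.** *Let $A$ be as in Theorem 4.2, let $B$ be an abelian variety, and let $X,Z_1,\dots,Z_m$ be smooth projective varieties. Suppose that $D^b(X)$ has two semiorthogonal decompositions whose components are, in some order,*
$$
D^b(A),\ D^b(Z_1),\dots,D^b(Z_m)\qquad\text{and}\qquad D^b(B),\ D^b(Z_1),\dots,D^b(Z_m).
$$
*Then $D^b(A)\simeq D^b(B)$.*

*Proof.* The embeddings of the components are Fourier–Mukai functors [13], so they induce morphisms of Hodge lattices on topological K-theory modulo torsion. By the additivity of topological K-theory [3], we obtain $M_A\oplus M\cong M_B\oplus M$, where $M$ is the sum of the Mukai lattices of the $Z_j$. The Krull–Schmidt theorem allows us to cancel $M_p$ for every $p$. Thus condition (iv) of Theorem 4.2 holds. ∎

We finish with two examples.

**Example 4.4.** Theorem 4.2 applies to:

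- a very general abelian variety of any dimension and any polarization type;
- every abelian variety $A$ for which $\operatorname{End}^0(A)$ is a totally real field $F$ and $\dim A/[F:\mathbb Q]$ is odd [18], with no condition on the order $\operatorname{End}(A)$;
- any product of such varieties, with repetitions and isogenous factors allowed.

For the last item, the complex Lie algebra of the Hodge group surjects onto each simple algebra $\mathfrak{sp}(V_i)$ coming from a factor. Two standard representations of the same simple ideal are isomorphic. So Goursat's lemma gives (3.1) once isomorphic $V_i$ are identified.

**Example 4.5.** Stable equivalence cannot be replaced by derived equivalence for all abelian varieties if the Mukai pairing is ignored. Consider the order $\mathcal O=\mathbb Z+3\mathbb Z[i]$ and the fractional ideal $\mathfrak a=\mathbb Z(1+i)+3\mathbb Z[i]$.

We have $\mathfrak a\cdot\mathfrak a=i\mathcal O$. Hence $\mathfrak a$ is invertible and $\mathfrak a\oplus\mathfrak a\cong\mathcal O\oplus\mathcal O$. The ideal is not principal: a generator would be a unit of $\mathbb Z[i]$, and $\mathfrak a$ contains none.

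Let $\rho$ be a primitive cube root of unity. Let $E$, $E'$, $C$ be the elliptic curves whose lattices $H^1$ are $\mathcal O$, $\mathfrak a$, $\mathbb Z[\rho]$, and put $A=E\times C$, $B=E'\times C$. The Künneth formula gives
$$
\begin{aligned}
M_A&=\mathbb Z^{4}\oplus\mathbb Z[\rho]^{\oplus2}\oplus\mathcal O^{\oplus2}\oplus(\mathcal O\otimes\mathbb Z[\rho]),\\
M_B&=\mathbb Z^{4}\oplus\mathbb Z[\rho]^{\oplus2}\oplus\mathfrak a^{\oplus2}\oplus(\mathfrak a\otimes\mathbb Z[\rho]).
\end{aligned}
$$
The element $1-i\rho$ is a unit of $\mathbb Z[i,\rho]$, and $(1-i\rho)^3\equiv1+i\pmod3$. Multiplication by this cube therefore maps $\mathcal O\otimes\mathbb Z[\rho]$ onto $\mathfrak a\otimes\mathbb Z[\rho]$. It commutes with the circle, so $M_A\cong M_B$.

However, $D^b(A)$ and $D^b(B)$ are not equivalent. Since $E$ and $C$ are not isogenous, a Hodge isometry $L_A\to L_B$ would restrict to one from $L_E$ to $L_{E'}$. Then $D^b(E)\simeq D^b(E')$ by Theorem 1.2. The odd parts of the Mukai lattices would give $\mathcal O\cong\mathfrak a$, a contradiction. On the other hand $A^2\cong B^2$, so $A$ and $B$ are stably equivalent.
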